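# Exponential Convergence of Iterative Markovian Fitting for Every Time Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi^*$ denote the coupling of two probability measures $\mu$ and $\nu$ on $\mathbb R^d$ that solves the Schrödinger problem with time horizon $T$. Iterative Markovian fitting (IMF), the algorithm behind diffusion Schrödinger bridge matching, approximates $\pi^*$ by alternating two projections. Gentiloni Silveri, Conforti and Durmus (2025) proved that it converges exponentially when the marginals satisfy log-concavity conditions and $T$ is large. We show that IMF contracts relative entropy for *every* $T>0$ whenever $\nu$ has bounded support and $\mu$ is sub-Gaussian. No density, smoothness or convexity is assumed, so the result covers the usual setting of generative modeling, with Gaussian noise and bounded data. The proof adapts a dilation argument that Qin and Hobert (2016) used to show that a data augmentation operator is trace-class. We also show that exponential convergence is false in general: when both marginals are merely sub-Gaussian, IMF can be slower than any prescribed power of the iteration count. For bounded marginals and fixed dimension, the worst-case number of iterations is $e^{\Theta(1/T)}$ as $T\to0$.

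## 1 Introduction

Consider two probability measures $\mu$ and $\nu$ on $\mathbb R^d$ with finite second moments, and let $\Pi$ be the set of their couplings. Write $D(\cdot\|\cdot)$ for relative entropy. The Schrödinger problem with time horizon $T>0$ is to minimize
$$
\frac1{2T}\int|x-y|^2\,\pi(dx,dy)+D(\pi\|\mu\otimes\nu)
$$
over $\pi\in\Pi$. The minimizer is unique and has the form
$$
\pi^*(dx,dy)=f(x)\,g(y)\,e^{x\cdot y/T}\,\mu(dx)\,\nu(dy) \tag{1}
$$
with $f$ and $g$ positive (Nutz, 2022, Section 4).

For $\pi\in\Pi$, let $P_\pi$ be the law of the process $(X_t)_{0\le t\le T}$ obtained by drawing $(X_0,X_T)$ from $\pi$ and joining the two points with a Brownian bridge. The Schrödinger bridge $P_{\pi^*}$ is a Markov process. In generative modeling, $\mu$ is usually Gaussian, and $\nu$ is a data distribution that has bounded support and may be singular. Short horizons matter most, because $T$ is also the strength of the entropic regularization.

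Peluchetti (2023) and Shi et al. (2023) introduced the following algorithm for computing $\pi^*$. It starts from any $\pi_0\in\Pi$, typically $\mu\otimes\nu$.

---

Iteration $n+1$ of the IMF algorithm:

1. Compute $m_t(z)=E[X_T\mid X_t=z]$ under $P_{\pi_n}$.
2. Solve $\;dX_t=\dfrac{m_t(X_t)-X_t}{T-t}\,dt+dB_t\;$ with $X_0\sim\mu$.
3. Let $\pi_{n+1}$ be the law of $(X_0,X_T)$.

---

The equation in step 2 has a weak solution on $[0,T]$ with the same one-time marginals as $P_{\pi_n}$ (Gyöngy, 1986; Brunick and Shreve, 2013). Step 2 always refers to such a solution, so $\pi_{n+1}\in\Pi$. If $\nu$ has bounded support, then on each $[0,S]$ with $S<T$ the drift is a bounded perturbation of a linear drift. In that case the solution is unique in law and Markov.

Peluchetti (2023) and Shi et al. (2023) proved convergence without a rate, and Gushchin et al. (2024) did the same for a discrete-time version. Exponential rates have since been found in three settings. Kholkin et al. (2024) treat Gaussian models, for a related procedure. Sokolov and Korotin (2025) treat finite state spaces in discrete time. The closest work is that of Gentiloni Silveri, Conforti and Durmus (2025), who treat marginals on $\mathbb R^d$ that are strongly or weakly log-concave, provided that $T$ is large enough.

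To our knowledge, it has remained open whether IMF converges exponentially for short horizons, even when $\mu$ is Gaussian and $\nu$ has bounded support. For the older Sinkhorn algorithm, results valid for every $T$ are available (Eckstein, 2023; Chiarini et al., 2024). Those proofs rely on the iterates having the form (1), which the IMF iterates do not.

Call $\mu$ *sub-Gaussian* if $\int e^{\theta|x|^2}\mu(dx)<\infty$ for some $\theta>0$, and let $B(x,r)$ denote a closed ball. The simplest consequence of our main result, Theorem 1, is the following.

**Corollary 1.** *Suppose that $\mu$ is sub-Gaussian and $\nu$ is supported in $B(0,R)$. For every $T>0$ there is a $\delta=\delta(\mu,R,T)\in(0,1)$ such that, for every $\pi_0\in\Pi$ and every $n$,*
$$
D(\pi_n\|\pi^*)\le(1-\delta)^n\,D(\pi_0\|\pi^*).
$$

The right side is finite for $\pi_0=\mu\otimes\nu$. The rate depends on the data distribution only through $R$.

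The proof takes its main idea from the analysis of Markov chain Monte Carlo. Qin and Hobert (2016) studied a data augmentation (DA) chain in which one conditional density is an exponential tilt of a fixed density. They bounded its normalizing constant from below by the mass of a dilated set, and showed that the exponential factor lost in doing so can be absorbed. This makes the trace of the DA operator finite. We apply their device to the DA chain that adds Gaussian noise to a draw from $\mu$ and then samples from the posterior.

The link with IMF is as follows. One iteration lowers $D(\pi\|\pi^*)$ by at least the conditional mutual information
$$
I_t(\pi)=I(X_0;X_T\mid X_t)\quad\text{under }P_\pi .
$$
If $I_t(\pi)$ is small, then $\pi$ is close to a measure of the form (1) in each region that a value of $X_t$ singles out. The difficulty is to patch these local approximations together, since moving between regions costs an exponential factor. A trace bound with room to spare pays that cost.

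The boundedness assumption cannot simply be replaced by a second sub-Gaussian assumption. Theorem 2 gives, for every $T$ and every $\gamma>0$, sub-Gaussian marginals for which the error of IMF is not $O(n^{-\gamma})$. One case that we do not settle is that of two unbounded log-concave marginals and a short horizon.

Section 2 contains the main result and its proof. Section 3 determines how slow IMF can be, and Section 4 treats the discrete-time algorithm. Three supporting proofs are in the Appendices.

## 2 Main Result

For $s>0$, let $\mathcal K(s)$ be the class of probability measures $\mu$ for which there exist $\zeta\in[0,1)$, $r>0$, $p>1$ and $\lambda>(1-\zeta)^2/s^2$ such that
$$
\int\left[\frac{e^{\lambda|x|^2}}{\mu\big(B(\zeta x,r)\big)}\right]^p\mu(dx)<\infty. \tag{2}
$$
This is our analogue of the integral test in Lemma 2 of Qin and Hobert (2016). Every member of $\mathcal K(s)$ is sub-Gaussian. Appendix A verifies (2) in two cases.

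**Proposition 1.**

1. *If $\int e^{\theta|x|^2}\mu(dx)<\infty$ for some $\theta>0$, then $\mu\in\mathcal K(s)$ whenever $s^2>1/\theta$.*
2. *Suppose that $\mu$ has density $e^{-V-V_1}$, where $V:\mathbb R^d\to(-\infty,\infty]$ is strongly convex and $|V_1(x)|/(1+|x|)$ is bounded. Then $\mu\in\mathcal K(s)$ for every $s>0$.*

**Theorem 1.** *Fix $t\in(0,T)$ and put $s^2=Tt/(T-t)$. Suppose that $\mu\in\mathcal K(s)$ and that $\nu$ is supported in $B(0,R)$. There is a $\delta=\delta(\mu,R,T,t)\in(0,1)$ such that*
$$
I_t(\pi)\ge\delta\,D(\pi\|\pi^*) \tag{3}
$$
*for every $\pi\in\Pi$ with $D(\pi\|\pi^*)<\infty$. Consequently, the IMF iterates satisfy $D(\pi_{n+1}\|\pi^*)\le(1-\delta)D(\pi_n\|\pi^*)$.*

**Remark 1.** Since $s\to\infty$ as $t\to T$, Corollary 1 follows from Theorem 1 and the first part of Proposition 1.

**Remark 2.** The $\alpha$-IMF algorithm of De Bortoli et al. (2024) replaces $\pi_{n+1}$ by $(1-\alpha)\pi_n+\alpha\pi_{n+1}$. By convexity of relative entropy, it contracts by the factor $1-\alpha\delta$.

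We first fix notation. In this section, $C$ and $c$ are positive constants that depend only on $(\mu,R,T,t)$. Put $L=R/T$ and $w=t/(T-t)$, so that $s^2=Tw$. Write $X=X_0$, $Y=X_T$ and $U=(1+w)X_t$. Under $P_\pi$,
$$
U=X+wY+s\xi,
$$
where $\xi$ is standard normal and independent of $(X,Y)$. If $\varphi_s$ is the $N(0,s^2I)$ density, then
$$
\varphi_s(u-x-wy)=\varphi_s(u-x)\exp\Big\{\frac{(u-x)\cdot y}{T}-\frac{w|y|^2}{2T}\Big\}. \tag{4}
$$
For a finite measure $b$ and $\theta\in\mathbb R^d$, let $b^\theta$ be the probability measure proportional to $e^{\theta\cdot y/T}b(dy)$. Disintegrate a coupling as $\pi=\mu(dx)\pi_x(dy)$.

Let $h(v)=v\log v-v+1$, and extend relative entropy to finite measures by $D(P\|Q)=\int h(dP/dQ)\,dQ$. Suppose that $\log(d\pi^*/dQ)=F(x)+G(y)$ with $F\in L^1(\mu)$ and $G\in L^1(\nu)$. All couplings give $F+G$ the same integral, so (Csiszár, 1975)
$$
D(\pi\|Q)=D(\pi\|\pi^*)+D(\pi^*\|Q)\qquad(\pi\in\Pi), \tag{5}
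$$
and the last term is finite.

Finally, the Hellinger distance is defined by $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. For probability measures, $H^2\le D$ and $\int|dP-dQ|\le2H$.

Four lemmas lead to Theorem 1. The first rests on the Pythagorean identity of Shi et al. (2023). Appendix B gives a proof that allows $\nu$ to be singular.

**Lemma 1.** *Suppose that $\nu$ has bounded support and $D(\pi\|\pi^*)<\infty$. If $\pi'$ is the result of one IMF iteration from $\pi$, then, for every $t\in(0,T)$,*
$$
D(\pi'\|\pi^*)\le D(\pi\|\pi^*)-I_t(\pi).
$$

Next comes the dilation argument. Given a probability measure $\mu'$ and $\sigma>0$, set
$$
\rho=\mu'*\varphi_\sigma,\qquad \ell(x,u)=\frac{\varphi_\sigma(u-x)}{\rho(u)}.
$$
Consider the DA chain that draws $u\sim N(x,\sigma^2I)$ and then $x'\sim\ell(x',u)\mu'(dx')$. Its trace is $\iint\ell^2\,\mu'(dx)\rho(u)\,du$. For sub-Gaussian measures and large $\sigma$, this integral was shown to be finite by Goldfeld et al. (2020). We need a higher power, uniformly over a family of tilts.

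**Lemma 2.** *Let $\mu\in\mathcal K(s)$. There exist $s_1\in(0,s)$, $q>2$ and $A<\infty$ with the following property. If $\sigma\in\{s_1,s\}$, and $\mu'=e^\chi\mu$ is a probability measure with $\chi$ a $2L$-Lipschitz function, then*
$$
\iint\ell(x,u)^q\,\mu'(dx)\,\rho(u)\,du\le A. \tag{6}
$$

*Proof.* Take $\zeta,r,p,\lambda$ from (2). Choose $q\in(2,p+1]$ and $s_1<s$ so that
$$
\frac{q(1-\zeta)^2}{2s_1^2}<\lambda. \tag{7}
$$
Since $\int e^\chi d\mu=1$ and $\int e^{2L|x|}d\mu<\infty$, we have $|\chi(x)|\le C(1+|x|)$.

Fix $x$, and put $B_x=B(\zeta x,r)$ and $\Delta=(1-\zeta)|x|+r$. By (2), $\mu'(B_x)>0$ for almost every $x$. Restrict the normalizing integral to $B_x$ and apply Jensen's inequality:
$$
\frac1{\ell(x,x+\sigma\xi)}=\int\exp\Big\{-\frac{|x-x'|^2}{2\sigma^2}-\frac{\xi\cdot(x-x')}\sigma\Big\}\mu'(dx')
\ge\mu'(B_x)\exp\Big\{-\frac{\Delta^2}{2\sigma^2}-\frac{\xi\cdot v}\sigma\Big\}.
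$$
Here $v$ is the mean of $x-x'$ under $\mu'(\cdot\mid B_x)$, so $|v|\le\Delta$. Integrating over the standard normal vector $\xi$ gives
$$
E\,\ell(x,x+\sigma\xi)^{q-1}\le\left[\frac{\exp\{q\Delta^2/(2\sigma^2)\}}{\mu'(B_x)}\right]^{q-1}.
$$
Now $\mu'(B_x)\ge e^{-C(1+|x|)}\mu(B_x)$, and the strict inequality (7) absorbs every factor of the form $e^{C|x|}$. Therefore the left side of (6) equals
$$
\int e^{\chi(x)}E\,\ell(x,x+\sigma\xi)^{q-1}\mu(dx)\le C\int\left[\frac{e^{\lambda|x|^2}}{\mu(B_x)}\right]^{q-1}\mu(dx).
$$
The bracket is at least 1 and $q-1\le p$, so (2) completes the proof. $\square$

The third lemma patches the local approximations together.

**Lemma 3.** *Under the assumptions of Theorem 1, for every $\pi\in\Pi$ there is a probability measure $b$ on $B(0,R)$ such that*
$$
\int H(\pi_x,b^x)^2\,\mu(dx)\le C\,I_t(\pi).
$$

*Proof.* We begin with the effect of reweighting on $H$. Let $b_1,b_2$ be probability measures, let $0\le G\le K$, and let $b_i'$ be the probability measure proportional to $e^Gb_i$. Then
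$$
H(b_1',b_2')\le e^{K/2}H(b_1,b_2). \tag{8}
$$
Indeed, take densities with respect to a common measure. The vector $e^{G/2}\sqrt{b_i}$ has $L^2$ norm at least 1, so $\sqrt{b_i'}$ is its projection onto the unit ball, and that projection is 1-Lipschitz.

For probability measures on $B(0,R)$, define the metrics $d_u(b_1,b_2)=H(b_1^u,b_2^u)$. By (8),
$$
d_u\le e^{L|u-x|}\,d_x\qquad(u,x\in\mathbb R^d). \tag{9}
$$

*Local approximations.* Put $\beta_x=\pi_x^{-x}$. By (4), the law of $Y$ given $(X,U)=(x,u)$ is proportional to $e^{-w|y|^2/(2T)}\beta_x^u(dy)$. Define a probability measure $c_u$ by requiring that the law of $Y$ given $U=u$ be proportional to $e^{-w|y|^2/(2T)}c_u^u(dy)$.

The quantity $I_t(\pi)$ is the expected relative entropy between these two conditional laws. Hence (8) gives $E\,d_U(\beta_X,c_U)^2\le CI_t(\pi)$. By (4) again, the density of $U$ given $X=x$ is at least
$$
\varphi_s(u-x)\,e^{-L|u-x|-wR^2/(2T)}\ge c\,\varphi_{s_1}(u-x).
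$$
It follows that
$$
J:=\iint d_u(\beta_x,c_u)^2\,\varphi_{s_1}(u-x)\,du\,\mu(dx)\le C\,I_t(\pi). \tag{10}
$$

*One step of the DA chain.* Let $b$ be any probability measure on $B(0,R)$, and set
$$
\varepsilon(x)=d_x(\beta_x,b)=H(\pi_x,b^x)\le\sqrt2 .
$$
The triangle inequality for $d_u$, together with (9), shows that for all $x,u,x'$,
$$
e^{-L|u-x|}\varepsilon(x)\le d_u(\beta_x,c_u)+d_u(\beta_{x'},c_u)+e^{L|u-x'|}\varepsilon(x').
$$
Let $\ell$ and $\rho$ correspond to $\mu'=\mu$ and $\sigma=s_1$. Average the last display over $x'\sim\ell(x',u)\mu(dx')$. Then take the $L^2$ norm with respect to $\varphi_{s_1}(u-x)\,du\,\mu(dx)$. By Jensen's inequality, each of the first two terms on the right contributes at most $\sqrt J$. Thus
$$
c_0\|\varepsilon\|_{L^2(\mu)}\le2\sqrt J+\|\mathcal A\varepsilon\|_{L^2(\rho)}, \tag{11}
$$
where $c_0^2=E\,e^{-2Ls_1|\xi|}$ and
$$
(\mathcal A\varepsilon)(u)=\int e^{L|u-x'|}\,\ell(x',u)\,\varepsilon(x')\,\mu(dx').
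$$
The squared Hilbert–Schmidt norm of $\mathcal A$ is the following weighted trace of the DA chain:
$$
\|\mathcal A\|_{\rm HS}^2=\int E\big[e^{2Ls_1|\xi|}\,\ell(x,x+s_1\xi)\big]\,\mu(dx).
$$
It is finite by Lemma 2 and Hölder's inequality. We may therefore fix a ball $B$, not depending on $\pi$, such that $\|\mathcal A1_{B^c}\|_{\rm HS}\le c_0/2$. Now (11) yields
$$
\frac{c_0}2\|\varepsilon\|_{L^2(\mu)}\le2\sqrt J+\|\mathcal A\|_{\rm HS}\,\|\varepsilon1_B\|_{L^2(\mu)}. \tag{12}
$$

*Choice of $b$.* For $x\in B$ and $|u|\le1$, we have $\varphi_{s_1}(u-x)\ge c$ and $d_x\le Cd_u$. By the definition of $J$, some $u_0\in B(0,1)$ satisfies
$$
\int_Bd_x(\beta_x,c_{u_0})^2\,\mu(dx)\le CJ .
$$
Take $b=c_{u_0}$. Then $\|\varepsilon1_B\|^2\le CJ$, and the result follows from (12) and (10). $\square$

The last lemma lets us pass from Hellinger distance to relative entropy. It is a variant of the classical link between hypercontractivity and entropy contraction (Ahlswede and Gács, 1976), and is proved in Appendix C.

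**Lemma 4.** *Suppose that $\mu'$ and $\sigma$ satisfy (6) with $q>2$, and put $\eta=1/(q-1)$. There is a constant $C_1=C_1(q,A)$ such that every probability measure $\kappa\ll\mu'$ satisfies*
$$
D(\kappa*\varphi_\sigma\|\mu'*\varphi_\sigma)\le\eta\,D(\kappa\|\mu')+C_1H(\kappa,\mu')^2 .
$$

*Proof of Theorem 1.* Take $b$ from Lemma 3, and define
$$
a(dx)=\frac{\mu(dx)}{\int e^{x\cdot y/T}b(dy)},\qquad
\bar\pi=\mu(dx)\,b^x(dy),\qquad
\tilde\pi=\nu(dy)\,a^y(dx).
$$
Under both $\bar\pi$ and $\tilde\pi$, the law of $X$ given $Y=y$ is $a^y$. For $|y|\le R$, this law has the form $e^\chi\mu$ with $\chi$ a $2L$-Lipschitz function. Lemma 3 says that
$$
H(\pi,\bar\pi)^2\le CI_t(\pi). \tag{13}
$$
Also, $H(\bar\pi,\tilde\pi)$ is the Hellinger distance between $\nu$ and the second marginal of $\bar\pi$, which is at most $H(\pi,\bar\pi)$. Hence
$$
H(\pi,\tilde\pi)\le2H(\pi,\bar\pi). \tag{14}
$$

By (1), $\pi^*$ is the measure $\tilde\pi$ that arises when $b$ is replaced by the normalization of $g\nu$. Therefore $\log(d\pi^*/d\tilde\pi)=F(x)+G(y)$, with $|F(x)|\le2L|x|$ and $G$ bounded. So (5) gives
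$$
D(\pi\|\pi^*)\le D(\pi\|\tilde\pi)<\infty. \tag{15}
$$

Let $P$, $\bar P$ and $\tilde P$ be the laws of $(X,Y,U)$ generated by $\pi$, $\bar\pi$ and $\tilde\pi$. Subscripts will denote marginal and conditional laws, and expectations are taken under $P$. By (4), under both $\bar P$ and $\tilde P$ the law of $X$ given $(Y,U)=(y,u)$ is proportional to $\varphi_s(u-x)a(dx)$. This law does not depend on $y$, so it equals $\bar P_{X|U}$. The chain rule now gives
$$
\begin{aligned}
D(\pi\|\tilde\pi)=D(P\|\tilde P)
&=D(P_{YU}\|\tilde P_{YU})+E\,D(P_{X|YU}\|\bar P_{X|U})\\
&=D(P_{YU}\|\tilde P_{YU})+I_t(\pi)+E\,D(P_{X|U}\|\bar P_{X|U})\\
&\le D(P_{YU}\|\tilde P_{YU})+I_t(\pi)+D(P_{XU}\|\bar P_{XU}).
\end{aligned} \tag{16}
$$

Consider the first term. The $Y$-marginals agree, and given $Y=y$ we have $U-wy=X+s\xi$. Apply Lemmas 2 and 4 with $\mu'=a^y$ and $\sigma=s$, and integrate against $\nu$. The result is
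$$
D(P_{YU}\|\tilde P_{YU})\le\eta\,D(\pi\|\tilde\pi)+C\,H(\pi,\tilde\pi)^2. \tag{17}
$$

Consider the last term. The $X$-marginals agree. Given $X=x$, let $p_1$ and $p_2$ be the densities of $U-x$ under $P$ and $\bar P$. By (4),
$$
|p_1(v)-p_2(v)|\le2\varphi_s(v)\,e^{L|v|}H(\pi_x,b^x),\qquad p_2(v)\ge c\,\varphi_s(v)\,e^{-L|v|}.
$$
Thus $D(p_1\|p_2)\le\int(p_1-p_2)^2/p_2\le CH(\pi_x,b^x)^2$. Integrating against $\mu$, we get
$$
D(P_{XU}\|\bar P_{XU})\le C\,H(\pi,\bar\pi)^2. \tag{18}
$$

Insert (17) and (18) into (16), and use (13) and (14). We obtain $(1-\eta)D(\pi\|\tilde\pi)\le CI_t(\pi)$. Since $\eta<1$, (15) proves (3). The contraction follows from Lemma 1. $\square$

## 3 Marginals for which convergence is slow

We first give an explicit rate when both marginals are bounded. The proof uses the perturbation argument of Holley and Stroock (1987).

**Proposition 2.** *Suppose that $\mu$ and $\nu$ are supported in $B(0,R_0)$ and $B(0,R)$, where $R_0,R>0$. Put $K=R_0R/T$. Then Corollary 1 holds with $\delta=\exp\{-2K-2\sqrt{dK}\}$.*

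*Proof.* Choose $t$ so that $w=R_0/R$, and let $D(\pi\|\pi^*)<\infty$. Let $p_U$ be the density of $U$, and define
$$
Q_u(dx,dy)=\frac{p_U(u)\,P_{X|U=u}(dx)\,P_{Y|U=u}(dy)}{\varphi_s(u-x-wy)}.
$$
By (4), $\log(d\pi^*/dQ_u)$ is the sum of a bounded function of $x$ and a bounded function of $y$. So (5) gives $D(\pi\|Q_u)\ge D(\pi\|\pi^*)$. Moreover,
$$
I_t(\pi)=\iint\varphi_s(u-x-wy)\,h\Big(\frac{d\pi}{dQ_u}\Big)\,dQ_u\,du .
$$
Since $|x+wy|\le2R_0=2s\sqrt K$, the Gaussian factor is at least $\varphi_s(u)\exp\{-2\sqrt K|u|/s-2K\}$. As $h\ge0$, we conclude that
$$
I_t(\pi)\ge E\big[e^{-2\sqrt K|\xi|-2K}\big]\,D(\pi\|\pi^*).
$$
Jensen's inequality and Lemma 1 finish the proof. $\square$

The next theorem shows that this exponential dependence on $1/T$ is unavoidable, and that without a bounded marginal there may be no exponential rate at all. We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$. By Pinsker's inequality, the lower bounds carry over to relative entropy.

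**Theorem 2.** *Let $d=2$ and $\pi_0=\mu\otimes\nu$.*

1. *For every $T>0$ and $\gamma>0$, there are sub-Gaussian marginals for which $\limsup_n n^\gamma\|\pi_n-\pi^*\|=\infty$.*
2. *There is an absolute constant $c>0$ with the following property. For every $T\le1/144$, there are marginals, each uniform on two points of $B(0,2)$, for which $\|\pi_n-\pi^*\|\ge1/16$ whenever $n\le c\,e^{1/(576T)}$.*

Both parts come from one construction. Let $S$ be a symmetric real random variable with $P(S=0)=0$. Let $\mu$ be the law of $(S,0)$, and let $\nu$ be the law of $(\operatorname{sign}S,S)$.

**Lemma 5.** *Let $T=1$ and $r\ge12$. Suppose that $ES^2\le r^2$, that $P(S=r)=p$, and that $r$ is at distance at least $r/2$ from the rest of the support of $S$. Then the IMF iterates started at $\mu\otimes\nu$ satisfy*
$$
\|\pi_n-\pi^*\|\ge p^2/2-C\,n\,e^{-r^2/576},
$$
*where $C$ is an absolute constant.*

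*Proof.* In this proof all constants are absolute. Put $x_*=(r,0)$ and $y_*=(1,r)$. Let $\pi$ be any coupling, let $M$ be the law of the solution in step 2, and let $v_t$ be its drift. Let $\pi'$ be the next iterate. We claim that
$$
\big|\pi'\{(x_*,\pm y_*)\}-\pi\{(x_*,\pm y_*)\}\big|\le Ce^{-r^2/576}. \tag{19}
$$

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals 1 on $[-1/6,1/6]$ and vanishes outside $[-1/3,1/3]$. Define
$$
\phi(t,z)=\psi\Big(\frac{z_1}{(1-t)r}-1\Big)\quad(t\le\tfrac12),\qquad
\tilde\phi(t,z)=\psi\Big(\frac{z_2}{tr}\mp1\Big)\quad(t\ge\tfrac12).
$$
Their time derivatives and Laplacians are bounded by $C$, and their spatial gradients by $C/r$.

Under $P_\pi$, with $w=t/(1-t)$, the two coordinates of $X_t$ satisfy
$$
\frac{X_{t,1}}{1-t}=X_{0,1}+wX_{1,1}+\sqrt w\,\xi_1,\qquad \frac{X_{t,2}}t=X_{1,2}+\frac{\xi_2}{\sqrt w}.
$$
Note that $|X_{1,1}|=1\le r/12$. If $t\le1/2$ and $|\xi_1|<r/12$, then $\phi(t,X_t)=1\{X_0=x_*\}$, and all derivatives of $\phi$ vanish at $(t,X_t)$. If $t\ge1/2$ and $|\xi_2|<r/12$, the same is true of $\tilde\phi$ and $1\{X_1=\pm y_*\}$. Each exceptional event has probability at most $2e^{-r^2/288}$.

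By Itô's formula,
$$
E_M\big|\phi(\tfrac12,X_{1/2})-\phi(0,X_0)\big|
\le\Big(\int_0^{1/2}E|\nabla\phi|^2dt\Big)^{1/2}+\int_0^{1/2}E\big[|\partial_t\phi|+\tfrac12|\Delta\phi|+|v_t||\nabla\phi|\big]dt .
$$
The right side involves only one-time marginals, so it can be evaluated under $P_\pi$. Jensen's inequality gives
$$
E|v_t(X_t)|^2\le\frac{E|X_1-X_t|^2}{(1-t)^2}\le5r^2+\frac2{1-t},
$$
and so $\int_0^1(E|v_t|^2)^{1/2}dt\le Cr$. By the Cauchy–Schwarz inequality, the right side of the Itô bound is at most $Ce^{-r^2/576}$. The same argument applies to $\tilde\phi$ on $[1/2,1]$.

Since $\phi(0,X_0)=1\{X_0=x_*\}$ and $\tilde\phi(1,X_1)=1\{X_1=\pm y_*\}$, both probabilities in (19) are within $Ce^{-r^2/576}$ of
$$
E\big[\phi(\tfrac12,X_{1/2})\,\tilde\phi(\tfrac12,X_{1/2})\big].
$$
This expectation is the same under $M$ and $P_\pi$, which proves (19).

By uniqueness, $\pi^*$ is invariant under $(x,y)\mapsto(-x,-y)$. Together with (1), this gives
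$$
\pi^*\{(x_*,-y_*)\}=e^{-2r}\,\pi^*\{(x_*,y_*)\}.
$$
On the other hand, $\pi_0$ gives both points mass $p^2$. By (19), both $\pi^*$-masses are within $\Delta=\|\pi_n-\pi^*\|+Cne^{-r^2/576}$ of $p^2$. Hence $p^2-\Delta\le(p^2+\Delta)/3$, that is, $\Delta\ge p^2/2$. $\square$

*Proof of Theorem 2.* Multiplying space by $\sqrt T$ turns the algorithm with horizon 1 into the algorithm with horizon $T$.

For the first part, let $P(S=\pm2^j)$ be proportional to $e^{-\theta4^j}$ for $j\ge1$, where $0<\theta<\gamma/(1152(1+\gamma))$. Both marginals are then sub-Gaussian. Lemma 5 applies with $r=2^k$ for all large $k$, and $p$ is a constant multiple of $e^{-\theta r^2}$. At $n=\lfloor p^2e^{r^2/576}/(4C)\rfloor$, the error is at least $p^2/4$. By the choice of $\theta$, we have $n^\gamma p^2\to\infty$ as $k\to\infty$.

For the second part, let $S$ be uniform on $\{\pm r\}$ with $r=T^{-1/2}$, and apply Lemma 5 with $p=1/2$. $\square$

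## 4 The discrete-time IMF algorithm

Gushchin et al. (2024) replaced the diffusion in step 2 by a Markov chain. Fix a grid $0=t_0<t_1<\dots<t_N<t_{N+1}=T$ with $N\ge1$.

---

Iteration $n+1$ of the discrete-time IMF algorithm:

1. For $i=0,\dots,N$, compute the conditional law $\bar\kappa_i$ of $X_{t_{i+1}}$ given $X_{t_i}$ under $P_{\pi_n}$.
2. Run the Markov chain with initial law $\mu$ and transitions $\bar\kappa_0,\dots,\bar\kappa_N$.
3. Let $\pi_{n+1}$ be the law of its two endpoints.

---

Here the time $t$ in Theorem 1 must belong to the grid, and so the case $\zeta>0$ of condition (2) becomes important.

**Corollary 2.** *Suppose that $\nu$ has bounded support and that $\mu\in\mathcal K(s)$ with $s^2=Tt_N/(T-t_N)$. Then there is a $\delta\in(0,1)$ such that the discrete-time iterates satisfy $D(\pi_n\|\pi^*)\le(1-\delta)^nD(\pi_0\|\pi^*)$. In particular, if $\mu$ is strongly log-concave or has bounded support, this holds for every $T$ and every grid, including a grid with one interior point.*

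*Proof.* Let $D(\pi\|\pi^*)<\infty$, and let $M$ be the chain in step 2. Let $\kappa_i$ be the conditional law of $X_{t_{i+1}}$ given all earlier grid values under $P_\pi$. Let $\kappa_i^*$ be the corresponding transition of the Markov law $P_{\pi^*}$. Then
$$
E\,D(\kappa_i\|\kappa_i^*)=E\,D(\kappa_i\|\bar\kappa_i)+E\,D(\bar\kappa_i\|\kappa_i^*).
$$
Sum over $i$, noting that $M$ and $P_\pi$ have the same marginals at grid times. This gives identity (20) of Appendix B for the laws restricted to the grid. The last paragraph of that appendix then yields the conclusion of Lemma 1 with $t=t_N$. Now apply (3) and Proposition 1. $\square$

# Appendices

## A Proof of Proposition 1

For the first part, take $\zeta=0$, any $r$ with $\mu(B(0,r))>0$, any $\lambda\in(1/s^2,\theta)$, and $p=\theta/\lambda$.

For the second part, suppose that $V$ is $\alpha$-strongly convex. Its domain has nonempty interior, so $V$ is bounded on some ball $B_0$. Choose $r$ with $B_0\subset B(0,r)$. For $\zeta\in(0,1)$ and $v\in B_0$,
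$$
V\big(\zeta x+(1-\zeta)v\big)\le\zeta V(x)+(1-\zeta)V(v)-\tfrac\alpha2\zeta(1-\zeta)|x-v|^2 .
$$
The set $\zeta x+(1-\zeta)B_0$ lies in $B(\zeta x,r)$. Integrating the density over it gives
$$
\mu\big(B(\zeta x,r)\big)\ge\exp\Big\{-\zeta V(x)+\tfrac\alpha2\zeta(1-\zeta)|x|^2-C(1+|x|)\Big\},
$$
where $C$ may depend on $\zeta$. Take $p=1/\zeta$ and $\lambda=2(1-\zeta)^2/s^2$. The terms in $V(x)$ cancel, and the integral in (2) is at most
$$
\int\exp\Big\{(1-\zeta)\Big[\frac{2(1-\zeta)}{\zeta s^2}-\frac\alpha2\Big]|x|^2+C(1+|x|)\Big\}\,dx .
$$
This is finite when $\zeta$ is close enough to 1. $\square$

## B Proof of Lemma 1

Let $M$ be the law of the solution in step 2, and let $(\mathcal F_t)$ be the natural filtration. On $[0,T)$, each of $P_\pi$, $M$ and $P_{\pi^*}$ is the law of a process with initial law $\mu$, unit diffusion coefficient, and drift of the form $(G_t-X_t)/(T-t)$. The three choices of $G_t$ are
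$$
E_{P_\pi}[X_T\mid\mathcal F_t],\qquad m_t(X_t),\qquad m_t^*(X_t),
$$
where $m_t^*(z)=E_{P_{\pi^*}}[X_T\mid X_t=z]$. All three are bounded.

Fix $S<T$. By Girsanov's theorem, the relative entropy on $\mathcal F_S$ between any two of these laws is
$$
\frac12\int_0^S\frac{E|G_t-G_t'|^2}{(T-t)^2}\,dt,
$$
with the expectation taken under the first law. Under $P_\pi$, the variable $m_t(X_t)$ is the conditional expectation of $E[X_T\mid\mathcal F_t]$ given $X_t$. Therefore
$$
E\big|E[X_T|\mathcal F_t]-m_t^*(X_t)\big|^2=E\big|E[X_T|\mathcal F_t]-m_t(X_t)\big|^2+E\big|m_t(X_t)-m_t^*(X_t)\big|^2 .
$$
The last term is unchanged if it is computed under $M$. Integrate in $t$ and let $S\uparrow T$. The paths are continuous, so the $\sigma$-fields $\mathcal F_S$ generate $\mathcal F_T$, and we obtain
$$
D(\pi\|\pi^*)=D(P_\pi\|P_{\pi^*})=D(P_\pi\|M)+D(M\|P_{\pi^*}). \tag{20}
$$

Restricting to the endpoints shows that $D(M\|P_{\pi^*})\ge D(\pi'\|\pi^*)$. Under $M$, the variables $X_0$ and $X_T$ are conditionally independent given $X_t$. Among all product measures, the relative entropy from a joint law is smallest at the product of its marginals. Restricting to $(X_0,X_t,X_T)$ and conditioning on $X_t$ therefore gives $D(P_\pi\|M)\ge I_t(\pi)$. $\square$

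## C Proof of Lemma 4

Constants here depend only on $q$ and $A$. Define the Markov operators
$$
\mathsf Pf(u)=\int\ell(x,u)f(x)\,\mu'(dx),\qquad \mathsf P^*\phi(x)=\int\ell(x,u)\phi(u)\,\rho(u)\,du .
$$
Let $f=d\kappa/d\mu'$ and $H^2=\int(\sqrt f-1)^2d\mu'$. The left side of the lemma is $\int h(\mathsf Pf)\,d\rho$.

Put $f_1=\min(f,2)$, $f_2=f-f_1$ and $E_0=\{f>2\}$. Pointwise comparison with $(\sqrt f-1)^2$ gives
$$
\int h(f_1)\,d\mu'+\mu'(E_0)+\int f_2\,d\mu'\le CH^2. \tag{21}
$$
By convexity, $h(v+v')\le h(v)+v'\log(v+v')$ for $v,v'\ge0$. Set $\phi=\log(2+\mathsf Pf_2)$. Since $\mathsf Pf_1\le2$, Jensen's inequality and duality give
$$
\int h(\mathsf Pf)\,d\rho\le\int h(f_1)\,d\mu'+\int_{E_0}f\,\mathsf P^*\phi\,d\mu'.
$$
Young's inequality $fv\le h(f)+e^v$, applied with $v=\mathsf P^*\phi/\eta$, bounds the last integral by
$$
\eta\,D(\kappa\|\mu')+\eta\int_{E_0}e^{\mathsf P^*\phi/\eta}\,d\mu'.
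$$

Let $q'=q/(q-1)$, so that $1/\eta=q/q'$, and put $G=(\mathsf Pf_2)^{1/q'}$. By Jensen's inequality,
$$
e^{\mathsf P^*\phi/\eta}\le\big(\mathsf P^*e^{\phi/q'}\big)^q\le(2+\mathsf P^*G)^q .
$$
By Hölder's inequality and (6),
$$
\int(\mathsf P^*G)^q\,d\mu'\le A\,\|G\|_{L^{q'}(\rho)}^q=A\Big(\int f_2\,d\mu'\Big)^{q-1}\le A\int f_2\,d\mu',
$$
where the last step uses $\int f_2\,d\mu'\le1$. Hence
$$
\int_{E_0}e^{\mathsf P^*\phi/\eta}d\mu'\le C\mu'(E_0)+C\int f_2\,d\mu',
$$
and (21) completes the proof. $\square$
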